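\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[Schauder Estimates and Volume Doubling]{On Schauder estimates for parabolic integro-differential equations: a necessary and sufficient condition on the symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35R09, 35B65, 60G51, 47D07}
\keywords{Generalized smoothness, Schauder estimates, L\'{e}vy processes, volume doubling, analytic semigroups, entropy}

\begin{abstract}
The Cauchy problem is studied for all L\'{e}vy operators whose symbols are comparable to a given real symbol $a$. If the volume of $\{a\le r\}$ is doubling in $r$, Schauder estimates hold in an explicit scale of generalized H\"{o}lder spaces. No scaling, symmetry or regularity of the L\'{e}vy measures is needed. Conversely, if the process with symbol $a$ has a bounded density at some time and doubling fails, then arbitrarily small relative perturbations of $a$ generate non-analytic Feller semigroups and admit Schauder estimates in no such scale.
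\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a L\'{e}vy process $Z=Z^{\psi}$ in $\R^d$ with drift $b$, Gaussian covariance $Q$ and L\'{e}vy measure $\nu$. Its \emph{symbol} $\psi$, defined by $\E e^{i\xi\cdot Z_t}=e^{-t\psi(\xi)}$, is
\[
\psi(\xi)=-ib\cdot\xi+\tfrac12\,\xi\cdot Q\xi+\int\left[1-e^{i\xi\cdot y}+i\xi\cdot y\,1_{|y|\le1}\right]\nu(dy).
\]
Its semigroup is $P_tv(x)=P^{\psi}_tv(x)=\E v(x+Z_t)$ and its generator is $L=L^{\psi}=-\psi(-i\nabla)$. We are concerned with the Kolmogorov equation
\begin{equation}\label{eq}
\partial_tu=L_tu-\lambda u+f\quad\text{in }H_T=[0,T]\times\R^d,\qquad u(0,\cdot)=0,
\end{equation}
where $\lambda\ge0$ and $L_t=L^{\psi(t,\cdot)}$.

Mikulevi\v{c}ius and Xu \cite{mx} solved \eqref{eq} in H\"{o}lder spaces built on a radial scaling function. They were guided by a principle from the theory of generalized smoothness (see \cite{fjs}): a symbol should determine a scale of spaces that serves every operator with a comparable symbol, as the classical spaces serve every elliptic operator. In this paper we determine for which symbols the principle is true on the H\"{o}lder scale. The answer is a doubling condition on the volume of the sublevel sets.

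\begin{definition}
Let $a$ be a real symbol, called the reference symbol. For $\Lambda\ge1$, $\A(a,\Lambda)$ is the class of symbols $\psi$ such that
\[
\Lambda^{-1}(1+a)\le 1+\Re\psi,\qquad |\psi|\le\Lambda(1+a),
\]
and $\A(a)=\bigcup_\Lambda\A(a,\Lambda)$. Put $B_r=\{\xi:a(\xi)\le r\}$ and let $V(r)$ be the Lebesgue measure of $B_r$. We say that $a$ is doubling if, for some constant $D$,
\begin{equation}\tag{\textbf{D}}\label{D}
V(4r)\le D\,V(r)<\infty,\qquad r\ge1.
\end{equation}
\end{definition}

\begin{definition}
A modulus is an even continuous function $w:\R^d\to[0,1]$ such that $w(0)=0$, $\sqrt w$ is subadditive, and $w(h)\ge c(|h|^2\wedge1)$ for some $c>0$.
\end{definition}

A modulus defines H\"{o}lder spaces $C^{\beta}_w$, $\beta>0$, with norms $|\cdot|_\beta$. For $\beta<1/2$ they consist of the bounded functions with $|v(x+h)-v(x)|\le Cw(h)^\beta$. For larger $\beta$ one uses higher differences (see Section 2.2). The modulus that we attach to $a$ is
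\begin{equation}\label{wa}
w_a(h)=\sup_{\xi\in\R^d}\frac{|e^{i\xi\cdot h}-1|^2}{4(1+a(\xi))}.
\end{equation}
For $a=|\xi|^\alpha$ it is comparable to $|h|^\alpha\wedge1$, and $C^\beta_{w_a}$ is the H\"{o}lder--Zygmund space of order $\alpha\beta$. Our first result is the following.

\begin{theorem}\label{t1}
Assume \eqref{D}, and let $w=w_a$, $\beta>0$, $\lambda\ge0$. Let $\psi(t,\xi)$ be a Borel function with $\psi(t,\cdot)\in\A(a,\Lambda)$ for each $t$. Then for every $f\in C^\beta_w(H_T)$ problem \eqref{eq} has a unique solution $u\in C^{1+\beta}_w(H_T)$, and
\begin{align}
|u|_\beta&\le(\lambda^{-1}\wedge T)|f|_\beta,\label{e1}\\
|u|_{1+\beta}&\le C|f|_\beta,\label{e2}\\
|u(t)-u(s)|_{\kappa+\beta}&\le C|t-s|^{1-\kappa}|f|_\beta,\qquad\kappa\in[0,1],\label{e3}
\end{align}
with $C=C(d,D,\Lambda,\beta,T)$. Moreover, for every $\psi\in\A(a)$ the map $I-L^\psi:C^{1+\beta}_w\to C^\beta_w$ is an isomorphism, and if $\beta<1$, then
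\begin{equation}\label{e4}
|v|_\beta\asymp|v|_0+\sup_{0<t\le1}t^{-\beta}|P^\psi_tv-v|_0
\end{equation}
for bounded continuous $v$.
\end{theorem}

To state the converse, say that $\psi$ has the \emph{Schauder property} for a modulus $w$ if for each $\beta>0$ there is $C$ such that
\[
|L^\psi v|_\beta\le C|v|_{1+\beta},\qquad
\sup_{t\le1}\Big|\int_0^tP^\psi_{t-s}f(s)\,ds\Big|_{1+\beta}\le C|f|_\beta
\]
for all $v\in C_b^\infty(\R^d)$ and $f\in C^\beta_w(H_1)$. Recall also that $P^\psi_t$ is analytic on $C_0(\R^d)$, or equivalently on $L^1(\R^d)$, if and only if
\begin{equation}\label{an}
|L^\psi P^\psi_tv|_0\le Ct^{-1}|v|_0,\qquad 0<t\le1,\quad v\in C_b^\infty(\R^d).
\end{equation}
The main result of the paper is:

\begin{theorem}\label{t2}
Let $a$ be a real symbol such that $e^{-t_0a}\in L^1(\R^d)$ for some $t_0>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $a$ is doubling.
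\item[(b)] Every $\psi\in\A(a)$ has the Schauder property for $w_a$.
\item[(c)] Every $\psi\in\A(a)$ has the Schauder property for some modulus, which may depend on $\psi$.
\item[(d)] For every $\psi\in\A(a)$ the semigroup $P^\psi_t$ is analytic on $C_0(\R^d)$.
\end{enumerate}
If $a$ is not doubling, then for each $\varepsilon>0$ there is a real symbol $\psi$ with $|\psi-a|\le\varepsilon(1+a)$ for which \eqref{an} fails and which has the Schauder property for no modulus.
\end{theorem}

The integrability assumption says that $Z^a_t$ has a bounded density for some $t$. It follows from \eqref{D}, and it allows symbols of logarithmic growth. It cannot simply be omitted, since (d) holds for bounded $a$. Note also that the theorem characterizes classes of operators: a class that is not doubling may still contain analytic generators.

Theorem \ref{t1} extends to kernels that depend on $x$.

\begin{theorem}\label{t3}
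Let $\mu$ be a symmetric L\'{e}vy measure such that $a(\xi)=\int(1-\cos\xi\cdot y)\mu(dy)$ is doubling. Let $w=w_a$ and $0<\beta<1/2$. Let $\rho(t,x,y)$ be Borel and even in $y$, with $\Lambda^{-1}\le\rho\le\Lambda$ and
$|\rho(t,x,y)-\rho(t,x',y)|\le\Lambda w(x-x')^\beta$. Then for every $f\in C^\beta_w(H_T)$ problem \eqref{eq} with
\[
L_tv(x)=\frac12\int\left[v(x+y)+v(x-y)-2v(x)\right]\rho(t,x,y)\,\mu(dy)
\]
has a unique solution $u\in C^{1+\beta}_w(H_T)$, and $|u|_{1+\beta}\le C(a,\Lambda,\beta,T)|f|_\beta$.
\end{theorem}

Schauder estimates for stable-like kernels were proved in \cite{mp} and \cite{dk}, and for general symmetric stable operators in \cite{rs}. A supercritical drift is added to general stable operators in \cite{lz}. In \cite{fr}, elliptic estimates are obtained for all symmetric operators with symbol comparable to $|\xi|^\alpha$, and in \cite{ku} they are deduced from gradient bounds for the transition density. Generalized H\"{o}lder spaces with a radial modulus are used in \cite{bk}, \cite{mx} and \cite{mx2}, under scaling assumptions. Theorem \ref{t1} allows arbitrary anisotropy and disconnected sublevel sets, and it restricts the L\'{e}vy triplet only through the size of the symbol. Volume doubling of a symbol was used in \cite{jkls} for on-diagonal heat kernel bounds. Analyticity of convolution semigroups on $L^1$ has been studied through subordination in \cite{ck} and \cite{gt}. We know of no earlier characterization of the kind given in Theorem \ref{t2}.

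The proof of Theorem \ref{t1} replaces dilations by Bohr sets, a tool from additive combinatorics (see \cite{bo}, \cite{tv}). For the converse we replace part of the L\'{e}vy measure by a random sample, as Alon and Roichman \cite{ar} did for Cayley graphs. This hardly changes the symbol, but afterwards no single jump carries much entropy. If the volume grows by a large factor at some scale, the entropy must then be produced by many jumps, and the position of the process reveals the time. This is incompatible with analyticity. To prove it we adapt the varentropy method for cutoff of Salez \cite{sa} and Pedrotti and Salez \cite{ps}, with a regularization in the spirit of \cite{sty}.

Section 2 contains the notation, the spaces, examples and the geometry of the sublevel sets. In Section 3 we estimate kernels and decompose H\"{o}lder functions. Theorems \ref{t1} and \ref{t3} are proved in Section 4, and Theorem \ref{t2} in Section 5. Three standard inequalities are stated in Section 6.

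\section{Notation, Spaces and Symbols}

\subsection{Basic Notation}
We write $|v|_0=\sup|v|$, $\|v\|_p$ for the $L^p$ norm, $|E|$ for Lebesgue measure, and $\Delta_hv(x)=v(x+h)-v(x)$. The operator norm on $C_0(\R^d)$ is $\|\cdot\|$. Thus $\|P_t-P_s\|\le2$ is the total variation norm of the difference of the laws of $Z_t$ and $Z_s$. The relation $F\asymp G$ means $cG\le F\le CG$, and the positive constants $c,C$ may change at each occurrence.

The distance from $s\in\R$ to $2\pi\mathbf Z$ is denoted by $\langle s\rangle$, so that
\[
2\pi^{-2}\langle s\rangle^2\le1-\cos s\le\langle s\rangle^2/2.
\]
We use the following standard facts (see \cite{sato}, \cite{jkls}). Real symbols are those of symmetric processes, and their square roots are subadditive. Symbols form a convex cone that is closed under locally uniform limits. Finally, $|b|+|Q|+\int(|y|^2\wedge1)\nu(dy)\le C\sup_{|\xi|\le1}|\psi(\xi)|$.

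By the last fact, for a Schwartz function $\varphi$ the norm $\|L^\psi\varphi\|_1$ is bounded uniformly over $\A(a,\Lambda)$. For bounded $v$ we define the distribution $Lv$ by $(Lv)*\varphi=v*L\varphi$.

\subsection{Generalized H\"{o}lder Spaces}
For a modulus $w$ put
\[
\omega_m(v,\delta)=\sup\left\{|\Delta_{h_1}\cdots\Delta_{h_m}v|_0:\ w(h_1),\ldots,w(h_m)\le\delta\right\}.
\]
For $\beta>0$, $C^\beta_w$ is the space of continuous functions on $\R^d$ with
\[
|v|_\beta=|v|_0+\sup_{\delta>0}\delta^{-\beta}\omega_m(v,\delta)<\infty,
\]
where $m$ is the least integer greater than $2\beta$. It contains $C_b^\infty(\R^d)$, and each $P_t$ is a contraction on it. The space $C^\beta_w(H_T)$ consists of the Borel functions on $H_T$ with $|u|_\beta:=\sup_t|u(t)|_\beta<\infty$. Equation \eqref{eq} is understood in the integral form $u(t)=\int_0^t(L_su-\lambda u+f)(s)\,ds$.

\begin{lemma}\label{mar}
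Any integer $m>2\beta$ gives an equivalent norm. If $0\le\beta_0<\beta_1$ and $\beta=(1-\kappa)\beta_0+\kappa\beta_1$ with $\kappa\in[0,1]$, then $|v|_\beta\le C|v|_{\beta_0}^{1-\kappa}|v|_{\beta_1}^\kappa$. The constants do not depend on $w$.
\end{lemma}

\begin{proof}
Clearly $\omega_{m+1}\le2\omega_m$. Since $\Delta_{2h}=(2+\Delta_h)\Delta_h$ and $w(2h)\le4w(h)$,
\[
\omega_m(v,\delta)\le2^{-m}\omega_m(v,4\delta)+C\omega_{m+1}(v,\delta).
\]
For bounded $v$, iteration gives Marchaud's inequality
\[
\omega_m(v,\delta)\le C\sum_{k\ge0}2^{-mk}\omega_{m+1}(v,4^k\delta).
\]
This proves the first claim. The second is immediate when the same $m$ is used in all three norms.
\end{proof}

\subsection{Examples}
Condition \eqref{D}, the class $\A(a)$ and the spaces $C^\beta_{w_a}$ do not change if $1+a$ is replaced by a comparable function.

(1) Suppose that $a(\xi)\to\infty$ as $|\xi|\to\infty$ and that $a(A\xi)\ge4a(\xi)$ for large $|\xi|$, where $A$ is an invertible matrix. Then $V(4r)\le|\det A|V(r)+C$, so \eqref{D} holds. The assumptions of \cite{mx}, with scaling function $W$, imply $\Re\psi\asymp|\psi|\asymp W(1/|\xi|)^{-1}$ (see the Appendix of \cite{mx}). So they fall under this example, with $A$ a multiple of the identity and $w_a(h)\asymp W(|h|)\wedge1$.

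(2) The same criterion applies to $a=\sum_k|\xi_k|^{\alpha_k}$ with $\alpha_k\in(0,2]$, for which $w_a\asymp1\wedge\sum_k|h_k|^{\alpha_k}$. If $\alpha_k=\alpha/k$ with $\alpha<2$, then by homogeneity $\A(a)$ contains
\[
\int_0^\infty\left[1-\cos(\xi_1s+\xi_2s^2+\cdots+\xi_ds^d)\right]s^{-1-\alpha}ds,
\]
whose L\'{e}vy measure is carried by a curve and its reflection.

(3) Doubling does not require scaling. Let $d=1$, $0<\alpha<\alpha'<2$, $R_k=2^{k!}$, and
\[
a(\xi)=|\xi|^\alpha+\sum_kR_k^{\alpha'}\left(1-\cos(\xi/R_k)\right).
\]
If $R_{k-1}^{\alpha'}\le r\le R_k^{\alpha'}$ and $|\xi|^\alpha\le r$, the terms of the series other than the $k$-th add up to $O(r)$. The measure of $\{|\xi|^\alpha\le r,\ R_k^{\alpha'}\langle\xi/R_k\rangle^2\le r\}$ is doubling in $r$, uniformly in $k$. Hence \eqref{D} holds, although $B_r$ can consist of arbitrarily many widely separated pieces.

(4) Let $a=\phi(|\xi|^2)$, where $\phi$ is a Bernstein function with $\phi(s)\ge c\log s$. Then \eqref{D} holds exactly when $\phi(Ks)\ge4\phi(s)$ for some $K$ and all large $s$. By Theorem \ref{t2}, this customary lower scaling condition is necessary for a Schauder theory of $\A(a)$, even though $P_t^a$ itself is always analytic \cite{gt}. The condition fails for $\phi(s)=\log(1+s)$. It also fails for
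\[
\phi(s)=s^{\alpha/2}+\sum_kk\,s_k^{\alpha/2}\frac{s}{s+s_k},\qquad s_k=2^{k^2},\quad 0<\alpha<2,
\]
for which $a(\xi)=|\xi|^{\alpha+o(1)}$ at infinity.

\subsection{Geometry of the Sublevel Sets}
In this subsection we only assume that $V(r)<\infty$ for all $r$. The set $B_r$ is closed and symmetric, it contains a ball around the origin, and $B_r+B_r\subset B_{4r}$. Hence it is compact, and $a\to\infty$ at infinity. It follows that $w_a$ is continuous. Taking $\xi$ parallel to $h$ in \eqref{wa}, with $|\xi|=1\wedge|h|^{-1}$, we see that $w_a$ is a modulus.

For $r>0$ define
\[
N_r(x)=\sup_{\xi\in B_r}|e^{i\xi\cdot x}-1|,\qquad q_r(x)=\frac1{V(r)}\int_{B_r}(1-\cos\xi\cdot x)\,d\xi.
\]
The function $N_r$ is continuous, even and subadditive. The Bohr set $U_r=\{N_r\le1\}$ is compact.

\begin{lemma}\label{bohr}
(i) $U_r\subset\{q_r\le1/2\}$ and $|\{q_r\le1/2\}|\le4(2\pi)^d/V(r)$.

\noindent(ii) If $\sqrt r+\sqrt{r'}\le\sqrt{r''}$, then $N_r^2\le8\,V(r'')V(r')^{-1}q_{r''}$.

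\noindent(iii) Let $x\in U_r$. If $k\ge1$ is an integer and $k^2a(\xi)\le r$, then $\langle k\xi\cdot x\rangle=k\langle\xi\cdot x\rangle$. Moreover $\langle\xi\cdot x\rangle\le\pi\sqrt{a(\xi)/r}$ for all $\xi$, and $w_a(x)\le3/r$.

\noindent(iv) For every symbol $\psi$, with L\'{e}vy measure $\nu$,
\[
\E q_r(Z^\psi_t)\le t\sup_{B_r}|\psi|,\qquad\int q_r\,d\nu\le\sup_{B_r}\Re\psi.
\]
\end{lemma}

\begin{proof}
(i) We have $2q_r\le N_r^2$, and $\|1-q_r\|_2^2=(2\pi)^d/V(r)$ by Plancherel's theorem.

(ii) If $\xi\in B_r$ and $\zeta\in B_{r'}$, then $\zeta$ and $\xi+\zeta$ lie in $B_{r''}$. Integrate
\[
|e^{i\xi\cdot x}-1|^2\le2|e^{i(\xi+\zeta)\cdot x}-1|^2+2|e^{i\zeta\cdot x}-1|^2
\]
over $\zeta\in B_{r'}$.

(iii) For $1\le j\le k$ we have $j\xi\in B_r$, so $\langle j\xi\cdot x\rangle\le\pi/3$. Induction on $j$ gives $\langle j\xi\cdot x\rangle=j\langle\xi\cdot x\rangle$. In particular $\langle\xi\cdot x\rangle\le\pi/(3k)$. The second claim follows by taking $k$ as large as possible, and it is trivial if $a(\xi)>r$. The third follows from the second and \eqref{wa}.

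(iv) Use $|1-e^{-t\psi}|\le t|\psi|$ and $\int(1-\cos\xi\cdot y)\nu(dy)\le\Re\psi(\xi)$.
\end{proof}

\section{Kernel Estimates and Decomposition of Functions}

In Sections 3 and 4 we assume \eqref{D} and write $w=w_a$. In this section $\psi\in\A(a,\Lambda)$, and constants depend only on $d,D,\Lambda$ and the exponents involved.

Put $\gamma=\log_4D$. For $1\le r\le R$ we have $V(R)\le D(R/r)^\gamma V(r)$. Therefore
\begin{equation}\label{int}
\int(1+a)^ke^{-ca/r}\,d\xi\le C(c)\,r^kV(r),\qquad r\ge1,\quad k=0,1.
\end{equation}
By Lemma \ref{bohr}(ii), $N_r^2\le8Dq_{4r}$ for $r\ge1$. So Lemma \ref{bohr}(iv) and \eqref{wa} give
\begin{equation}\label{mom}
\E N_r(Z^\psi_t)^2\le Crt,\qquad\int N_r^2\,d\nu\le Cr,\qquad N_r^2\le8rw,\qquad r\ge1.
\end{equation}

\begin{lemma}\label{heat}
Let $\theta=1/(\gamma+3)$. The density $p_t$ of $Z^\psi_t$ satisfies
\[
\|\Delta_hp_t\|_1\le C\left(w(h)/t\right)^\theta,\qquad0<t\le1.
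\]
\end{lemma}

\begin{proof}
For $s\le1$ we have $|e^{-s\psi}|\le e^{1-sa/\Lambda}$. By \eqref{int} the density exists, and by Plancherel's theorem and \eqref{wa},
\[
\|\Delta_hp_s\|_2^2\le Cw(h)s^{-1}V(1/s).
\]
We may assume $0<w(h)\le t$. Put $\delta=(w(h)/t)^\theta$, $s=\delta t$ and $U=U_{1/t}$. Since $p_t$ is the convolution of $p_s$ with a probability measure, $\|\Delta_hp_t\|_1\le\|\Delta_hp_s\|_1$. We apply the Cauchy--Schwarz inequality on $U\cup(U-h)$, and then \eqref{mom} and Lemma \ref{bohr}(i):
\begin{align*}
\|\Delta_hp_s\|_1&\le2\PP(Z_s\notin U)+(2|U|)^{1/2}\|\Delta_hp_s\|_2\\
&\le C\delta+C\delta^{-(\gamma+1)/2}(w(h)/t)^{1/2}\le C\delta.\qedhere
\end{align*}
\end{proof}

Next we construct mollifiers adapted to the whole class $\A(a,\Lambda)$.

\begin{lemma}\label{moll}
For each $r\ge1$ there is a probability density $k_r$, supported in $U_r$ and independent of $\psi$, such that
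\[
\|\Delta_hk_r\|_1\le CN_r(h),\qquad\|L^\psi k_r\|_1\le Cr.
\]
\end{lemma}

\begin{proof}
Let $g=(1/3-N_r)_+$. Take $t=c/r$ with $c$ small. By \eqref{mom}, $\PP(N_r(Z^a_t)\le1/6)\ge1/2$, and by \eqref{int} the density of $Z^a_t$ is at most $CV(r)$. Hence $\|g\|_1\ge c/V(r)$. Also $|\Delta_hg|\le N_r(h)$, and $\Delta_hg$ vanishes outside a set of measure $C/V(r)$. So $k_r=g*g/\|g\|_1^2$ satisfies the first bound.

By Plancherel's theorem and \eqref{mom},
\[
2(2\pi)^{-d}\int(1-e^{-ta})|\hat g|^2d\xi=\E\|\Delta_{Z^a_t}g\|_2^2\le\frac{Crt}{V(r)},\qquad t>0.
\]
Divide by $t$ and let $t\to0$. Together with $\|g\|_2^2\le C/V(r)$, this gives
\[
\int(r+a)|\hat g|^2d\xi\le Cr/V(r).
\]
Write $L^\psi=L'+L''$, where $L''v=\int_{N_r>1/3}\Delta_yv\,\nu(dy)$. By \eqref{mom}, $\nu(N_r>1/3)\le Cr$. Hence $\|L''k_r\|_1\le Cr$, and the symbol of $L'$ is at most $C(r+a)$ in absolute value. Fourier inversion gives $|L'(g*g)|_0\le Cr/V(r)$. The function $g*g$ is supported in $\{N_r\le2/3\}$, and the L\'{e}vy measure of $L'$ is carried by $\{N_r\le1/3\}$. So $L'(g*g)$ is supported in $U_r$, and $\|L'(g*g)\|_1\le Cr/V(r)^2$. This proves the second bound.
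\end{proof}

\begin{lemma}\label{dec}
Let $v\in C^\beta_w$ and let $m>2\beta$ be an integer. Then $v=\sum_{j\ge0}v_j$, where, for $0\le l\le m$,
\begin{equation}\label{blocks}
|\Delta_{h_1}\cdots\Delta_{h_l}v_j|_0+2^{-j}|\Delta_{h_1}\cdots\Delta_{h_l}L^\psi v_j|_0\le C2^{-j\beta}|v|_\beta\prod_{i=1}^lN_{2^j}(h_i).
\end{equation}
\end{lemma}

\begin{proof}
Let $K_r$ be convolution with $k_r^{*(m+1)}$, and let
\[
S_r=I-(I-K_r)^m=K_r\sum_{i=0}^{m-1}(I-K_r)^i.
\]
By Lemma \ref{bohr}(iii), the kernel of $K_r$ is supported in $\{w\le3(m+1)^2/r\}$. Up to sign, $(I-K_r)^mv$ is an average of $m$-th differences of $v$ with steps in this set. Hence $|v-S_rv|_0\le Cr^{-\beta}|v|_\beta$, and $S_r^2v\to v$ uniformly as $r\to\infty$. Put $v_0=S_1^2v$ and
\[
v_j=(S_{2^j}+S_{2^{j-1}})(S_{2^j}-S_{2^{j-1}})v,\qquad j\ge1.
\]
The series telescopes to $v$, and $|(S_{2^j}-S_{2^{j-1}})v|_0\le C2^{-j\beta}|v|_\beta$. Each outer operator $S_r$ contains $m+1$ convolution factors $k_r$. Place each difference, and $L^\psi$, on a separate factor and apply Lemma \ref{moll}.
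\end{proof}

\begin{proposition}\label{cont}
For every $\beta>0$ and $v\in C^{1+\beta}_w$, $|L^\psi v|_\beta\le C|v|_{1+\beta}$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{dec} with the exponent $1+\beta$. The series $\sum L^\psi v_j$ converges uniformly, and its sum is $L^\psi v$. By \eqref{blocks} and \eqref{mom}, $|L^\psi v|_0\le C|v|_{1+\beta}$ and
\[
\omega_m(L^\psi v,\delta)\le C|v|_{1+\beta}\sum_{j\ge0}2^{-j\beta}\min\{1,(2^j\delta)^{m/2}\}\le C\delta^\beta|v|_{1+\beta}.\qedhere
\]
\end{proof}

\section{Solution Estimates}

\subsection{Proof of Theorem \ref{t1}}
Fix an integer $m$ with $m\theta>1+\beta$. Note that $\theta<1/2$.

\textsc{Semigroup estimates.} Let $\psi\in\A(a,\Lambda)$. Writing $P_\tau=P_{\tau/m}^m$ and using Lemma \ref{heat}, we get
\begin{equation}\label{sm0}
\omega_m(P_\tau v,\delta)\le C(\delta/\tau)^{m\theta}|v|_0,\qquad0<\tau\le1.
\end{equation}
Let $\delta\le\tau\le1$, and decompose $v\in C^\beta_w$ by Lemma \ref{dec}. Use \eqref{blocks} for $2^j\tau\le1$ and \eqref{sm0} for the other indices. Then
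\begin{align*}
\omega_m(P_\tau v,\delta)&\le C|v|_\beta\Big[\sum_{2^j\tau\le1}2^{-j\beta}(2^j\delta)^{m/2}+\sum_{2^j\tau>1}2^{-j\beta}(\delta/\tau)^{m\theta}\Big]\\
&\le C\tau^\beta(\delta/\tau)^{m\theta}|v|_\beta.
\end{align*}
The left side is nonincreasing in $\tau$, and it is always at most $C\delta^\beta|v|_\beta$. Hence, for $\delta\le1$ and all $\tau>0$,
\begin{equation}\label{sm}
\omega_m(P_\tau v,\delta)\le C|v|_\beta\min\left\{\delta^\beta,\ \delta^{m\theta}(\tau\wedge1)^{\beta-m\theta}\right\}.
\end{equation}
The integral of this minimum over $0<\tau<T$ is at most $C(1+T)\delta^{1+\beta}$.

\textsc{Existence and estimates.} For $s<t$ the average $\bar\psi=(t-s)^{-1}\int_s^t\psi(\tau,\cdot)\,d\tau$ belongs to $\A(a,\Lambda)$. Put $G_{s,t}=e^{-\lambda(t-s)}P^{\bar\psi}_{t-s}$ and
\begin{equation}\label{rep}
u(t)=\int_0^tG_{s,t}f(s)\,ds.
\end{equation}
Then \eqref{e1} is clear, and \eqref{e2} follows by integrating \eqref{sm}. For a Schwartz function $\varphi$, the Fourier transform shows that
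\begin{equation}\label{fb}
G_{s,t}\varphi-\varphi=\int_s^tG_{s,\tau}(L_\tau-\lambda)\varphi\,d\tau=\int_s^tG_{\tau,t}(L_\tau-\lambda)\varphi\,d\tau.
\end{equation}
The integrands are bounded in $L^1$. Convolve the first identity with $f(s)$ and integrate in $s$. This shows that $u$ satisfies \eqref{eq} after convolution with any $\varphi$. By Proposition \ref{cont} all the terms of the equation are bounded and continuous in $x$, so it holds pointwise.

Since $\lambda|u|_\beta\le|f|_\beta$, the equation gives \eqref{e3} for $\kappa=0$. The other values of $\kappa$ follow from \eqref{e2} and Lemma \ref{mar}.

\textsc{Uniqueness.} Let $u$ be a bounded Borel function, continuous in $x$, that satisfies \eqref{eq} with $f=0$ after convolution with any $\varphi$. By the second identity in \eqref{fb} and the product rule, $s\mapsto(u(s)*\varphi)*G_{s,t}\varphi$ is constant on $[0,t]$. Hence $u(t)*\varphi*\varphi=0$ for all $\varphi$, and $u=0$. Thus every bounded weak solution of \eqref{eq} that is continuous in $x$ is given by \eqref{rep}.

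\textsc{Norm equivalence.} By Proposition \ref{cont}, $I-L^\psi$ maps $C^{1+\beta}_w$ boundedly into $C^\beta_w$. By \eqref{sm}, its inverse $\int_0^\infty e^{-t}P_t\,dt$ is bounded in the other direction.

Let $\beta<1$. By \eqref{blocks}, $|P_tv_j-v_j|_0\le C\min\{1,2^jt\}2^{-j\beta}|v|_\beta$, and summation gives $|P_tv-v|_0\le Ct^\beta|v|_\beta$. Conversely, if the right side $M$ of \eqref{e4} is finite, then
\[
v=P_1v+\sum_{j\ge1}P_{2^{-j}}(v-P_{2^{-j}}v).
\]
So \eqref{sm0} gives $\omega_m(v,\delta)\le CM\sum_{j\ge0}2^{-j\beta}\min\{1,(2^j\delta)^{m\theta}\}\le CM\delta^\beta$. \qed

\subsection{Proof of Theorem \ref{t3}}
We freeze the coefficients. Let $L^z$ be the operator with kernel $\rho(t,z,y)$. We omit $t$, since the estimates are uniform in it. The symbol of $L^z$ lies in $\A(a,\Lambda)$.

Let $v\in C^{1+\beta}_w$. By \eqref{blocks} with $l=2$ and \eqref{mom}, the integral defining $L^zv$ converges absolutely. An even function $n(y)$ with $|n|\le1$ is the difference of the kernels $2+n$ and $2$, whose symbols lie in $\A(a,3)$. So Proposition \ref{cont} gives
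\[
|(L^z-L^{z'})v|_\sigma\le Cw(z-z')^\beta|v|_{1+\sigma},\qquad\sigma\in\{\beta/2,\beta\}.
\]
It follows that $F_z(x)=(L^xv)(x)-(L^zv)(x)$ satisfies $|F_z|_0\le C|v|_{1+\beta/2}$ and
\begin{equation}\label{frz}
|F_z(x')-F_z(x)|\le Cw(x'-x)^\beta\left(|v|_{1+\beta/2}+w(x-z)^\beta|v|_{1+\beta}\right).
\end{equation}
In particular $|L_tv|_\beta\le C|v|_{1+\beta}$.

Let $\chi\in C_c^\infty(\R^d)$ be supported in $\{w\le\varepsilon\}$, with $0\le\chi\le1$ and $\chi=1$ near $0$. Put $\chi_z=\chi(\cdot-z)$. By \eqref{frz},
\[
|\chi_zF_z|_\beta\le C\varepsilon^\beta|v|_{1+\beta}+C_\chi|v|_{1+\beta/2}.
\]
Next,
\[
L^z(\chi_zv)-\chi_zL^zv=vL^z\chi_z+\int\Delta_y\chi_z\,\Delta_yv\ \rho(t,z,y)\,\mu(dy).
\]
Here $|\Delta_y\chi_z|_\beta\le C_\chi(|y|\wedge1)$. Lemma \ref{dec}, applied with the exponent $1+\beta/2$, gives $|\Delta_yv_j|_\beta\le C2^{-j(1-\beta/2)}N_{2^j}(y)|v|_{1+\beta/2}$. By \eqref{mom} and the Cauchy--Schwarz inequality, $\int(|y|\wedge1)N_{2^j}\,d\mu\le C2^{j/2}$. Summing over $j$, we see that the commutator has $C^\beta_w$ norm at most $C_\chi|v|_{1+\beta/2}$.

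Now let $u\in C^{1+\beta}_w(H_T)$ be a solution. We apply Section 4.1 to $\chi_zu$ and the operator $L^z$. Since $w(h)\ge c(|h|^2\wedge1)$, we have $|u|_{1+\beta}\le\sup_z|\chi_zu|_{1+\beta}+C_\chi|u|_0$. Therefore
\[
|u|_{1+\beta}+\lambda|u|_0\le C_\chi|f|_\beta+C\varepsilon^\beta|u|_{1+\beta}+C_\chi|u|_{1+\beta/2}.
\]
Fix $\varepsilon$ small and use Lemma \ref{mar}. This proves $|u|_{1+\beta}\le C|f|_\beta$ for all $\lambda$ above some $\lambda_0$. For $\lambda\le\lambda_0$, multiply $u$ by $e^{-\lambda_0t}$. The estimate gives uniqueness. Existence follows from Theorem \ref{t1} by the method of continuity, applied to the kernels $1-s+s\rho$, $0\le s\le1$. \qed

\section{Proof of Theorem \ref{t2}: Necessity of Doubling}

From now on \eqref{D} is not assumed. Theorem \ref{t1} shows that (a) implies (b), and (b) clearly implies (c).

\subsection{Schauder Estimates Imply Analyticity}

\begin{proposition}\label{sch-an}
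If $\psi$ has the Schauder property for some modulus $w$, then \eqref{an} holds.
\end{proposition}

\begin{proof}
Let $v\in C_b^\infty(\R^d)$. The input $f(s)=P_sv$ gives
\begin{equation}\label{gain}
|P_tv|_{1+\sigma}\le C_\sigma t^{-1}|v|_\sigma,\qquad0<t\le1,\quad\sigma>0.
\end{equation}
Fix $\beta=1/8$. We first extrapolate to $\sigma=0$, as in \cite{co}. The number $K=\sup_{t\le1}t^{1+\beta}|P_tv|_{1+\beta}$ is finite. By \eqref{gain} and Lemma \ref{mar},
\[
t^{1+\beta}|P_tv|_{1+\beta}\le Ct^\beta|P_{t/2}v|_\beta\le C|v|_0^{1/(1+\beta)}K^{\beta/(1+\beta)}.
\]
Hence $K\le C|v|_0$, and
\begin{equation}\label{ext}
|LP_tv|_\beta\le Ct^{-1-\beta}|v|_0.
\end{equation}

Next we estimate $M(s)=\E w(Z_s)^{2\beta}$. By Lemma \ref{mar} and \eqref{gain},
\[
|LP_tv|_\beta\le C|P_tv|_{2\beta}^{\beta}|P_tv|_{1+2\beta}^{1-\beta}\le Ct^{\beta-1}|v|_{2\beta}.
\]
So $|P_sv-v|_\beta\le Cs^\beta|v|_{2\beta}$ for $s\le1$. By mollification this also holds for the function $w^{2\beta}$, whose $C^{2\beta}_w$ norm is at most $2$. Put $g=P_sw^{2\beta}-w^{2\beta}$. Then
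\[
2M(s)-M(2s)=g(0)-\E g(Z_s)\le Cs^\beta M(s)^{1/2}\le\tfrac12M(s)+Cs^{2\beta}.
\]
Thus $M(s)\le\frac23M(2s)+Cs^{2\beta}$. Since $M\le1$ and $\frac23\cdot2^{2\beta}<1$, iteration gives $M(s)\le Cs^{2\beta}$. Consequently $|P_sF-F|_0\le Cs^\beta|F|_\beta$ for all $F\in C^\beta_w$. Now \eqref{an} follows from \eqref{ext} and the identity
\[
tLP_tv=P_{2t}v-P_tv+\int_0^t(I-P_s)LP_tv\,ds.\qedhere
\]
\end{proof}

\subsection{Perturbation at One Scale}
The next proposition is the core of the converse. The parameter $n$ plays the role of a dimension at the scale $r=1$.

\begin{proposition}\label{one}
There is $n_0=n_0(d)$ with the following property. Let $n\ge n_0$, and let $a$ be a real symbol, positive off the origin, such that $V$ is finite and
\begin{equation}\label{reg}
V(1)=e^nV(1/4),\qquad V(4^{-k})\le e^nV(4^{-k-1}),\qquad V(r)\le e^{12nr}V(1)
\end{equation}
for all integers $k\ge0$ and all $r>0$. Then there are a real symbol $\tilde a$ and times $0<s<t\le100n$ such that
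\[
|\tilde a-a|\le a/n,\qquad\log(t/s)\le4n^{-1/3},\qquad\|P^{\tilde a}_t-P^{\tilde a}_s\|>1.
\]
\end{proposition}

\begin{proof}
In this proof $n$ is large, and constants depend only on $d$ unless stated otherwise. Let $Q$ and $\nu$ be the Gaussian covariance and the L\'{e}vy measure of $a$. Put
\[
r_0=n^{-6},\quad r_1=n^{-8},\quad r_2=n^{-12},\quad\eta=n^{-14},\quad\sigma=n^{-15},\quad U=U_{r_0}.
\]

\noindent\textbf{Part 1:} Jumps outside $U$ are rare.

Take $r=4^{-k}\in(n^{-2}/4,n^{-2}]$ and divide $[\sqrt r/2,\sqrt r]$ into $\lceil n\rceil$ equal intervals. Each has length at least $\sqrt{r_0}$. By \eqref{reg}, one of them, say $[\sqrt{r'},\sqrt{r''}]$, satisfies $V(r'')\le eV(r')$. Parts (ii) and (iv) of Lemma \ref{bohr} give
\begin{equation}\label{rare}
\nu(U^c)\le\int N_{r_0}^2\,d\nu\le8er''\le8en^{-2}.
\end{equation}

\noindent\textbf{Part 2:} Construction of $\tilde a$.

Let $Y_0$ have density proportional to $\exp(-\sqrt{1+|x|^2/\ell^2})$, where $\ell>0$ is so small that $\E q_1(Y_0)\le1/n$. Let $\nu_1$ be the restriction of $\nu$ to $U\cap\{|y|>\ell\}$. It is a finite symmetric measure. Let $(y_i)$ be the finitely many points of a Poisson process with intensity $\nu_1/\eta$. Define
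\[
a_1(\xi)=\int(1-\cos\xi\cdot y)\,\nu_1(dy),\qquad\tilde a_1(\xi)=\eta\sum_i(1-\cos\xi\cdot y_i),
\]
and $\tilde a=a-a_1+\tilde a_1$. This is a real symbol, with L\'{e}vy measure $\nu-\nu_1+\frac\eta2\sum_i(\delta_{y_i}+\delta_{-y_i})$.

Let $\mathcal N\subset\R^d$ be a maximal set such that $a(\xi'-\xi'')>r_2$ for distinct $\xi',\xi''\in\mathcal N$. Then $\mathcal N+B_{r_2}=\R^d$, and the sets $\xi'+B_{r_2/4}$, $\xi'\in\mathcal N$, are disjoint. By \eqref{reg},
\[
\#(\mathcal N\cap B_r)\le V(2r+1)/V(r_2/4)\le\exp\left(Cn(r+\log n)\right).
\]
Consider the event
\begin{equation}\label{net}
|\tilde a_1-a_1|\le n^{-2}(a+r_1)\quad\text{on }\mathcal N.
\end{equation}
By Lemma \ref{bern}, the inequality fails at a given point with probability at most $2\exp(-n^{10}(a+r_1)/8)$. Summing over the shells $\{k\le a<k+1\}$, we find that \eqref{net} fails with probability at most
\[
2\sum_{k\ge0}\exp\left(Cn(k+\log n)-\tfrac18n^{10}k-\tfrac18n^2\right)<1.
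\]
From now on we fix points $(y_i)$ for which \eqref{net} holds.

To pass from $\mathcal N$ to $\R^d$, consider the bounded subadditive function
\[
F(\xi)=\Big(\eta\sum_i\langle\xi\cdot y_i\rangle^2\Big)^{1/2},
\]
which satisfies $\tilde a_1\le F^2\le5\tilde a_1$. Let $M=\sup_{B_{r_0}}F$ and $k=\lfloor n^3\rfloor$. For $\zeta\in B_{r_2}$, Lemma \ref{bohr}(iii) gives $F(\zeta)=F(k\zeta)/k\le M/k$. Every $\xi\in B_{r_0}$ is of the form $\xi'+\zeta$ with $\xi'\in\mathcal N\cap B_{4r_0}$ and $\zeta\in B_{r_2}$. By \eqref{net}, $F(\xi')\le5\sqrt{r_0}$. Hence $M\le5\sqrt{r_0}+M/k$, so $M\le10\sqrt{r_0}$. We conclude that $\tilde a_1\le Cr_2$ on $B_{r_2}$.

It follows that $\sqrt a$, $\sqrt{a_1}$ and $\sqrt{\tilde a_1}$ change by at most $C\sqrt{r_2}=Cn^{-2}\sqrt{r_1}$ under translation by an element of $B_{r_2}$. So \eqref{net} implies
\begin{equation}\label{all}
|\tilde a_1-a_1|\le Cn^{-2}(a+r_1)\quad\text{on }\R^d.
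\end{equation}

It remains to remove $r_1$. Suppose $0<a(\xi)<r_1$, and now let $k=\lfloor\sqrt{r_1/a(\xi)}\rfloor$. Then $k\xi\in B_{r_1}$ and $r_1\le4k^2a(\xi)$. For $y\in U$, Lemma \ref{bohr}(iii) gives $k\langle\xi\cdot y\rangle=\langle k\xi\cdot y\rangle\le\pi/n$. Therefore
\[
k^2(1-\cos\xi\cdot y)=\left(1+O(n^{-2})\right)(1-\cos k\xi\cdot y),\qquad y\in U.
\]
Applying \eqref{all} at $k\xi$, we get $k^2|\tilde a_1(\xi)-a_1(\xi)|\le Cn^{-2}r_1$. Thus $|\tilde a-a|\le Cn^{-2}a\le a/n$ everywhere.

\medskip
\noindent\textbf{Part 3:} Concentration of information.

Let $X$ be the symmetric L\'{e}vy process obtained from $Z^{\tilde a}$ by deleting the jumps outside $U$. Denote its L\'{e}vy measure by $\nu'$ and its symbol by $a'$. The measure $\nu'$ consists of the atoms at $\pm y_i$ and a part carried by $\{|y|\le\ell\}$. By \eqref{rare},
\begin{equation}\label{del}
a/2-Cn^{-2}\le a'\le2a,\qquad\|P^{a'}_t-P^{\tilde a}_t\|\le Ctn^{-2}.
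\end{equation}
Let $G_i$ be integer-valued random variables with $\PP(G_i=k)$ proportional to $\sigma^{|k|}$. Take $X$, $Y_0$ and all the $G_i$ independent, and let $f_t$ be the density of
\[
W_t=X_t+Y_0+\sum_iG_iy_i.
\]
Because of $Y_0$, the function $\log f_t$ is smooth and $1/\ell$-Lipschitz. Because of $G_i$, we have $f_t(x\pm y_i)\le\sigma^{-1}f_t(x)$. Hence
\begin{equation}\label{lip}
|\Delta_y\log f_t|_0\le15\log n\qquad\text{for }\nu'\text{-almost all }y.
\end{equation}

The regularization moves $X_t$ only a little. Indeed, the quantity $1-\E\cos\xi\cdot Y$ is subadditive over independent symmetric summands $Y$. Also $1-\cos ks\le k^2(1-\cos s)$ and $\E G_i^2\le C\sigma$. Therefore
\begin{equation}\label{start}
\E q_1(W_t)\le2t+\frac1n+\frac{C\sigma}{\eta}\sup_{B_1}\tilde a_1\le2t+\frac Cn.
\end{equation}

Define the entropy and the varentropy by
\[
\HH(t)=-\E\log f_t(W_t),\qquad v(t)=\Var\log f_t(W_t).
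\]
With constants that may depend on $\ell$ and on the sample, each derivative of $f_t$ is bounded by a multiple of $f_t$, the function $f_t$ decays exponentially, and $\log f_t$ grows at most linearly. These bounds are locally uniform in $t$. So $\HH$ is continuously differentiable, and by symmetry
\[
\HH'(t)=\frac12\int\nabla f_t\cdot Q\nabla\log f_t\,dx+\frac12\iint\Delta_yf_t\,\Delta_y\log f_t\ \nu'(dy)\,dx\ge0.
\]
Put $\Gamma g=\nabla g\cdot Q\nabla g+\int(\Delta_yg)^2\nu'(dy)$. Since $z(e^z-1)\ge z^2/(1+|z|)$ for real $z$, \eqref{lip} gives
\begin{equation}\label{diss}
\mathcal E(t):=\E(\Gamma\log f_t)(W_t)\le C\HH'(t)\log n.
\end{equation}

We bound $v(t)$ by Lemma \ref{es}, applied to the independent variables $X_t$, $Y_0$ and $G_i$. By Lemma \ref{poi}, $X_t$ contributes at most $t\mathcal E(t)$. The variable $Y_0$ contributes at most $\ell^{-2}\E|Y_0|^2=C$. For the $G_i$, Young's convolution inequality gives
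\[
\sum_{k\ge1}\sigma^k\Big(\sum_{j=0}^{k-1}c_j\Big)^2\le\Big(\sum_{k\ge1}\sigma^{k/2}\Big)^2\sum_{j\ge0}\sigma^jc_j^2\le4\sigma\sum_{j\ge0}\sigma^jc_j^2.
\]
Applying this on both half-lines, we get, for $g:\mathbf Z\to\R$,
\[
\Var g(G_i)\le\E\left(g(G_i)-g(0)\right)^2\le4\sigma\sum_{\pm}\E\left(g(G_i\pm1)-g(G_i)\right)^2.
\]
So all the $G_i$ together contribute at most $8\sigma\eta^{-1}\mathcal E(t)=8\mathcal E(t)/n$. With \eqref{diss}, we have proved
\begin{equation}\label{var}
v(t)\le C+Ct\HH'(t)\log n,\qquad t\ge1/n.
\end{equation}
The constant does not depend on $\ell$ or on the number of points $y_i$.

\medskip
\noindent\textbf{Part 4:} The position reveals the time.

Let $\delta=n^{-1/3}$. Suppose, to obtain a contradiction, that $\|P^{\tilde a}_t-P^{\tilde a}_s\|\le1$ whenever $1/n\le s<t\le100n$ and $\log(t/s)\le4\delta$. For such $s,t$, \eqref{del} gives $\|f_t-f_s\|_1\le3/2$, that is, $\int f_s\wedge f_t\ge1/4$. By Chebyshev's inequality, the set
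\[
E_t=\left\{x:|\log f_t(x)+\HH(t)|\le4\sqrt{v(t)}\right\}
\]
satisfies $\PP(W_t\notin E_t)\le1/16$. Hence
\[
\frac18\le\int_{E_s\cap E_t}f_t\le\sup_{E_s\cap E_t}\frac{f_t}{f_s}\le\exp\left(\HH(s)-\HH(t)+4\sqrt{v(s)}+4\sqrt{v(t)}\right).
\]
Fix $\tau\in[2/n,50n]$ and put $\Phi(z)=\HH(\tau e^z)-\HH(\tau e^{-z})$. The last inequality and \eqref{var} give
\[
\Phi(z)\le C_1+C_1\sqrt{\Phi'(z)\log n},\qquad0<z\le2\delta.
\]
If $\Phi(\delta)\ge2C_1$, then $(-1/\Phi)'\ge1/(4C_1^2\log n)$ on $[\delta,2\delta]$. In either case $\Phi(\delta)\le C\delta^{-1}\log n$. The interval $[2/n,50n]$ is covered by $C\delta^{-1}\log n$ intervals $[\tau e^{-\delta},\tau e^\delta]$. Therefore
\begin{equation}\label{slow}
\HH(50n)-\HH(2/n)\le Cn^{2/3}\log^2n.
\end{equation}

We now show that the entropy grows by almost $n$ over this interval. By \eqref{slow}, the mean value theorem and \eqref{var}, there is $s\in[2/n,3/n]$ with $v(s)\le n$. Let $E=\{q_1\le1/2\}$. By \eqref{start}, $\PP(W_s\in E)\ge1/2$. Thus
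\[
\frac7{16}\le\int_{E\cap E_s}f_s\le|E|\exp\left(-\HH(s)+4\sqrt n\right),
\]
and Lemma \ref{bohr}(i) gives
\begin{equation}\label{low}
\HH(s)\le-\log V(1)+4\sqrt n+C.
\end{equation}
On the other hand, by Fourier inversion, \eqref{del} and \eqref{reg},
\begin{align*}
|f_{50n}|_0&\le C\int e^{-25na}\,d\xi=C\int_0^\infty25ne^{-25nr}V(r)\,dr\\
&\le CV(1/4)+CV(1)\int_{1/4}^\infty25ne^{-13nr}\,dr\le Ce^{-n}V(1).
\end{align*}
So $\HH(50n)\ge-\log V(1)+n-C$. Together with \eqref{low}, this gives $\HH(50n)-\HH(s)\ge n-4\sqrt n-C$. For large $n$ this contradicts \eqref{slow}.
\end{proof}

\subsection{End of the Proof}
By Proposition \ref{sch-an}, (c) implies (d). Assume that \eqref{D} fails and let $0<\varepsilon<1$. It remains to find a real symbol $\psi$ with $|\psi-a|\le\varepsilon(1+a)$ for which \eqref{an} fails. Such a $\psi$ belongs to $\A(a)$, and by Proposition \ref{sch-an} it has the Schauder property for no modulus.

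First we regularize $a$ near the origin. Delete from its L\'{e}vy measure the part outside a large ball, and add a small multiple of Lebesgue measure on the unit ball. This gives a real symbol $a_0$ with
\[
|a_0-a|\le\varepsilon/4,\qquad a_0\asymp|\xi|^2\ \text{ for }|\xi|\le1,\qquad\inf_{|\xi|\ge1}a_0>0.
\]
The real symbols comparable to $a_0$ form a complete metric space under the distance $\sup_{\xi\ne0}|\log(\psi/\psi')|$. Let $\mathcal X$ be the open ball of radius $\varepsilon/4$ around $a_0$. Every $\psi\in\mathcal X$ satisfies $|\psi-a|\le\varepsilon(1+a)$.

Fix $\psi\in\mathcal X$. Let $V_\psi(r)=|\{\psi\le r\}|$ and
\[
n_j=\log\frac{V_\psi(4^j)}{V_\psi(4^{j-1})},\qquad n_j^*=\sup_{i\le j}n_i,\qquad j\in\mathbf Z.
\]
We have $V_\psi(r)\asymp r^{d/2}$ for $r\le1$. Since $e^{-t_0a}\in L^1$, also $V_\psi(r)\le Ce^{2t_0r}$. Hence
\begin{equation}\label{growth}
n_j^*\le C_0\max\{1,4^j\},
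\end{equation}
with $C_0$ independent of $\psi\in\mathcal X$. Since $\psi$ is not doubling, $n_j^*\to\infty$ as $j\to\infty$.

We claim that there are indices $J\ge1$ with $n=n_J$ arbitrarily large such that
\begin{equation}\label{good}
n_j\le n\ \text{ for }j\le J,\qquad n_j\le2n\,4^{j-J}\ \text{ for }j\ge J.
\end{equation}
Take $j_0\ge1$ with $n^*_{j_0}$ large, and in particular larger than $C_0$. By \eqref{growth} we can choose $j_1\ge j_0$ with
\[
4^{-j_1}n^*_{j_1}\ge\tfrac12\sup_{j\ge j_0}4^{-j}n_j^*.
\]
Then any $J\in[1,j_1]$ with $n_J=n^*_{j_1}$ satisfies \eqref{good}.

By \eqref{good}, $V_\psi(4^{J+k})\le e^{3n4^k}V_\psi(4^J)$ for $k\ge1$. It follows that the symbol $4^{-J}\psi$ satisfies \eqref{reg}. We apply Proposition \ref{one} and undo the change of time scale. Since $n4^{-J}\le C_0$, we obtain a real symbol $\tilde\psi$ with $|\tilde\psi-\psi|\le\psi/n$, and times $0<s<t\le100C_0$ with
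\[
\log(t/s)\le4n^{-1/3},\qquad\|P^{\tilde\psi}_t-P^{\tilde\psi}_s\|>1.
\]

For $k\ge1$, let $\mathcal O_k$ be the set of $\psi\in\mathcal X$ such that $\|P^\psi_t-P^\psi_s\|>1$ for some $0<s<t\le100C_0$ with $\log(t/s)<1/k$. We have just shown that $\mathcal O_k$ is dense in $\mathcal X$. It is open, because convergence of symbols implies weak convergence of the laws, and the total variation norm is lower semicontinuous under weak convergence. By Baire's theorem there is $\psi\in\bigcap_k\mathcal O_k$.

If \eqref{an} held for this $\psi$, we would have $|LP_\tau v|_0\le C(\tau\wedge1)^{-1}|v|_0$ for all $\tau>0$. Integration would give $\|P_t-P_s\|\le C\log(t/s)$ for $0<s<t\le100C_0$, which is impossible. This completes the proof of Theorem \ref{t2}. \qed

\medskip
\noindent\textbf{Remark:} The proof shows that, when doubling fails, the symbols with a non-analytic semigroup form a residual subset of $\mathcal X$.

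\section{Appendix}

Here are the standard inequalities used in Section 5.2. The first is Bernstein's inequality for Poisson sums. It follows from the exponential formula $\log\E e^{s\sum F(y_i)}=\int(e^{sF}-1)\,d\Pi$ with $s=\pm\varepsilon/4$.

\begin{lemma}\label{bern}
Let $(y_i)$ be a Poisson process with finite intensity $\Pi$. Let $0\le F\le2$, $\int F\,d\Pi\le M$ and $0<\varepsilon\le1$. Then
\[
\PP\Big(\Big|\sum_iF(y_i)-\int F\,d\Pi\Big|>\varepsilon M\Big)\le2e^{-\varepsilon^2M/8}.
\]
\end{lemma}

\begin{lemma}[Efron--Stein; {\cite[Theorem 3.1]{blm}}]\label{es}
Let $F$ be a square integrable function of independent random elements $\zeta_1,\ldots,\zeta_k$. Then $\Var F\le\sum_i\E\Var_iF$, where $\Var_i$ is the conditional variance given $(\zeta_j)_{j\ne i}$.
\end{lemma}

\begin{lemma}[\cite{ch}]\label{poi}
Let $Z$ be a L\'{e}vy process with bounded jumps, Gaussian covariance $Q$ and L\'{e}vy measure $\nu$. Let $g$ be a smooth function whose derivatives of positive order are bounded. Then
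\[
\Var g(Z_t)\le t\,\E\Big[(\nabla g\cdot Q\nabla g)(Z_t)+\int(\Delta_yg)^2(Z_t)\,\nu(dy)\Big].
\]
\end{lemma}

\end{document}
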